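\documentclass[preprint,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The probability that Hawking radiation carries a charged black hole past extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semiclassical estimates suggest that one Hawking quantum can push a
Reissner-Nordstr\"om black hole below its extremal mass, whereas the
Schwarzian theory of the throat forbids this. We follow the emission
cascade on a discrete black-hole spectrum, with golden-rule rates and
random matrix elements, and compute the probability of such a
crossing. If the spectrum has the Airy edge of Jackiw-Teitelboim
gravity, the Schwarzian protection fails at order $e^{-S}$, where $S$
is the extremal entropy. The probability grows as $e^{-S}t^{1/3}$ for
half-integer spin and as $e^{-S}t^{3/17}$ for integer spin, with
coefficients that we obtain in closed form. At fixed charge it tends
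to $3.06\%$ in the unitary class and to $16.8\%$ in the orthogonal
class.
\end{abstract}
\maketitle

{\it Introduction}. --- A large charged black hole loses mass through
Hawking radiation \cite{Haw} much faster than it loses charge, and so
it drifts towards extremality. Eventually a typical quantum carries as
much energy as the hole has left to give \cite{Pre,Page}. Hod
\cite{Hod1,Hod2} pointed out what this means for cosmic censorship
\cite{Pen}: according to the fixed-background spectrum, a
characteristic photon takes a Reissner-Nordstr\"om (RN) black hole to
$M<Q$ once $M-Q\lesssim2.1\,M^{-3}$ \cite{Noteunit,Notecertain}. What
a distant observer might see when the extremal mass is crossed has been
studied in \cite{Gra,Kho}.

At these energies, however, the Schwarzian mode of the throat is
strongly coupled \cite{IT}. Brown, Iliesiu, Penington and Usatyuk
\cite{BIPU} included it and found that no emission goes below the
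extremal mass, because the density of states vanishes there. Biggs
\cite{Big} found the late-time attractors of the resulting master
equation, checking the convergence numerically in the photon channels.
Turiaci and Wu \cite{TW} found a similar protection in driven collapse.

These calculations use a continuous density of states. It is known
that in the matrix description of Jackiw-Teitelboim (JT) gravity
\cite{SSS} a level may lie below the edge of that density, the lowest
level having the Tracy-Widom distribution \cite{JM,Joh1}. Mohan and
Thorlacius \cite{MT} inserted non-perturbative densities into the
emission rate at a given energy. To our knowledge, the probability that
an evaporating black hole has crossed the edge by a given time has not
been computed.

In this essay we compute it. We prove that, in the rate equation
specified below, it obeys a power law whose coefficient does not depend
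on the initial state or on the statistics of the matrix elements. The
spectrum enters only through the number of its superextremal levels. As
in \cite{Hod1}, the criterion for a violation is a mass below the
extremal mass. The results are Eqs.~(\ref{bound}), (\ref{law}),
(\ref{late}) and (\ref{ens}).

{\it The Hawking cascade of near-extremal RN black holes}. --- We hold
the charge $Q$ fixed and consider the last stage of the evaporation, in
which the spin is $j=0$ or $j=1/2$ and
\begin{equation}
E\equiv M-M_0\ll E_b\equiv Q^{-3}.
\end{equation}
Here $M_0$ is the extremal mass at this charge and spin, defined as the
edge of the smooth density of states. It includes all perturbative
shifts of the classical value. The calculation has three inputs.

(1) {\it Schwarzian rates} \cite{BIPU,Big}. The smooth density of spin
multiplets is proportional to $\sqrt E$, and the mean rate of a
transition $E\to E'$ is proportional to $(E-E')^a$. The exponent is
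$a=3$ for $j=1/2$ (single photons) and $a=7$ for $j=0$ (photon pairs).
A massless scalar would give $a=1$, and we allow any integer $a\geq1$.
The total rate is $t_b^{-1}(E/E_b)^\alpha$, where $t_b\sim Q^{19}$ for
$a=3$ and $t_b\sim Q^{35}$ for $a=7$. We use the abbreviations
\begin{equation}
\alpha=a+\frac32,\qquad \gamma=\frac{3}{2\alpha},\qquad
B=\int_0^1\!\sqrt u\,(1-u)^a du,\qquad
\mu=\sum_{k=0}^a\frac{2}{2k+3}.
\end{equation}

(2) {\it A discrete spectrum}. The levels are $E_n=\delta\lambda_n$,
with $\lambda_1<\lambda_2<\dots$, and $\delta$ is chosen so that the
smooth density is $\sqrt\lambda/\pi$. Then
\begin{equation}\label{scales}
e^{S}\equiv(E_b/\delta)^{3/2},\qquad S=\pi Q^2+O(\ln Q),\qquad
t_*\equiv t_b\,e^{S/\gamma}.
\end{equation}
At first we assume only that the counting function obeys
\begin{equation}\label{weyl}
N(x)\equiv\#\{n:0\leq\lambda_n\leq x\}\sim\frac{2}{3\pi}x^{3/2}
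\qquad(x\to\infty),
\end{equation}
and we denote by $N_-$ the finite number of levels with $\lambda_n<0$.
Later we average over the Airy edge ensemble \cite{SSS}.

(3) {\it Random matrix elements}. As in the eigenstate-thermalization
description of JT matter \cite{ETH}, each mean rate is multiplied by a
random strength $\xi_{nm}$. We take these to be independent of each
other and of the spectrum, identically distributed and positive, with
mean one, finite variance, and $\langle\xi^{-\eta}\rangle<\infty$ for
some $\eta>0$. This includes the Porter-Thomas laws and the constant
$\xi=1$.

Measuring time in units of $t_*$, we thus have a Markov chain with
rates
\begin{equation}\label{rates}
w_{nm}=\frac{\pi}{B}\,\xi_{nm}(\lambda_n-\lambda_m)^a\qquad(m<n).
\end{equation}
The prefactor makes the total rate $\lambda^\alpha$ for the smooth
density. The hole starts in the first level at or above a given
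$\lambda_{\rm in}\geq0$. Brackets denote the average over emission
histories and over $\xi$ at fixed spectrum. Let $p(t)$ be the
probability, so averaged, that the hole is superextremal at time $t$.
Everything below is derived from (\ref{weyl}), (\ref{rates}) and the
assumptions on $\xi$, with the help of published results that we state
where they are used.

Let $Y_s$ be the value of $\lambda$ at time $s$ in the auxiliary
cascade from which the negative levels have been deleted. The true
cascade coincides with $Y$ until it jumps to a negative level, and it
never returns. Hence
\begin{equation}\label{kill}
p(t)=\big\langle1-e^{-H}\big\rangle,\qquad
H=\frac{\pi}{B}\int_0^t\sum_{m\leq N_-}
\xi_{n(s)m}\,(Y_s+|\lambda_m|)^a\,ds,
\end{equation}
where $n(s)$ is the level occupied by $Y$. The strengths that appear in
$H$ are independent of $Y$.

{\it The descent through the subextremal levels}. --- We first need
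bounds that are uniform in the initial state. By (\ref{weyl}) we can
choose $\Lambda\geq1$ such that $N(\Lambda/2)\geq1/\eta$ and
\begin{equation}\label{Lam}
\frac{x^{3/2}}{3\pi}\leq N(x)\leq\frac{4x^{3/2}}{3\pi}
\qquad\text{for all }x\geq\Lambda/2.
\end{equation}
Constants called $C$ depend only on $a$ and on the law of $\xi$.

Consider a level $\lambda_n>\Lambda$, with total exit rate $W_n$ in the
auxiliary cascade. Let $\Sigma$ be the sum of the $k=N(\lambda_n/2)$
strengths $\xi_{nm}$ that lead into $[0,\lambda_n/2]$. Then
$W_n\geq(\pi/B)(\lambda_n/2)^a\Sigma$. The arithmetic-geometric mean
inequality and Jensen's inequality give
$\langle k/\Sigma\rangle\leq\langle\xi^{-1/k}\rangle^k
\leq\langle\xi^{-\eta}\rangle^{1/\eta}$. The mean holding time
therefore obeys
\begin{equation}\label{hold}
\langle1/W_n\rangle\leq C\lambda_n^{-\alpha}.
\end{equation}

Let $\Sigma'$ be the sum of the remaining $k'$ strengths in $W_n$. The
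factor $(\lambda_n-\lambda_m)^a$ is at least $(\lambda_n/2)^a$ for the
first group and smaller for the second. The next jump therefore lands
in $[0,\lambda_n/2]$ with probability at least
\begin{equation}\label{half}
\Big\langle\frac{\Sigma}{\Sigma+\Sigma'}\Big\rangle=\frac{k}{k+k'}
\geq\frac{N(\lambda_n/2)}{N(\lambda_n)}>\frac1{12},
\end{equation}
where the equality holds by exchangeability. In the same way, for
$\Lambda\leq y\leq\lambda_n/2$, it lands in $[0,y]$ with probability at
most $2^aN(y)/k\leq C(y/\lambda_n)^{3/2}$.

No level is visited twice, so every step uses a new row of strengths,
independent of the past. By (\ref{half}), the mean number of levels
visited in a shell $(x,2x]$ with $x\geq\Lambda$ is at most $12$. Summing
(\ref{hold}) over the shells $(2^ix,2^{i+1}x]$, $i\geq0$, gives
\begin{equation}\label{occ}
\Big\langle\int_0^\infty Y_s^{\,q}\,\mathbf 1_{\{Y_s>x\}}\,ds\Big\rangle
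\leq Cx^{q-\alpha}\qquad(x\geq\Lambda,\ q=0\text{ or }a).
\end{equation}
If $Y$ starts above $x$ and $\sigma$ is the first time at which
$Y\leq x$, the same summation gives
\begin{equation}\label{under}
{\rm Prob}(Y_\sigma\leq y)\leq C(y/x)^{3/2}
\qquad(\Lambda\leq y\leq x/2).
\end{equation}

{\it The self-similar regime}. --- Replacing the spectrum by its smooth
density gives the process $X$ studied in \cite{Big}. It leaves $x$ at
rate $x^\alpha$ and jumps to $xU$, where $U$ has density
$\sqrt u(1-u)^a/B$ on $(0,1)$. With $c_k=(2k+3)/(2a+3)$ one has
\begin{equation}
\phi(s)\equiv1-\langle U^{\alpha s}\rangle
=1-\prod_{k=0}^a\frac{c_k}{s+c_k},\qquad \phi'(0)=\alpha\mu.
\end{equation}
Let $\zeta$ be the compound Poisson process with unit rate and jumps
$-\alpha\ln U$, so that $\langle e^{-s\zeta_v}\rangle=e^{-v\phi(s)}$,
and put $I=\int_0^\infty e^{-\zeta_v}dv$.

The process $Z=X^{-\alpha}$ jumps at rate $1/Z$ by a factor
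$U^{-\alpha}$. It is therefore the increasing self-similar Markov
process of index one associated with $\zeta$. Bertoin and Caballero
\cite{BC} proved that for such a process, if $\zeta$ is non-lattice and
has finite mean, then
$\langle f(Z_t)\rangle\to\langle I^{-1}f(t/I)\rangle/\langle\zeta_1\rangle$
as $Z_0\to0$, for bounded continuous $f$. Thus, as $X_0\to\infty$, the
variable $t^{1/\alpha}X_t$ converges in law to a variable $X_*$ with
\begin{equation}\label{star}
\langle f(X_*)\rangle=\frac{\langle I^{-1}f(I^{1/\alpha})\rangle}{\alpha\mu},
\qquad\text{and in particular}\qquad
\langle X_*^a\rangle=\frac{\langle I^{-\gamma}\rangle}{\alpha\mu}.
\end{equation}

The moments $m(s)=\langle I^s\rangle$ can be found explicitly. They are
finite for $-1<s\leq0$, because $I$ exceeds the first jump time of
$\zeta$. The integral $I_v=\int_v^\infty e^{-\zeta_r}dr$ is
$e^{-\zeta_v}$ times an independent copy of $I$. Averaging
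$I^s=s\int_0^\infty e^{-\zeta_v}I_v^{s-1}dv$ then gives the known
recursion \cite{CPY}
\begin{equation}\label{rec}
m(s)=\frac{s}{\phi(s)}\,m(s-1)\qquad(s>0).
\end{equation}
Define $d_1,\dots,d_a$ by the factorization
\begin{equation}\label{roots}
\prod_{k=0}^a(s+c_k)-\prod_{k=0}^ac_k=s\prod_{i=1}^a(s+d_i).
\end{equation}
They have positive real parts, since $s=0$ is a simple root and
$|s+c_k|>c_k$ for every other $s$ with ${\rm Re}\,s\geq0$. We claim that
\begin{equation}\label{mellin}
m(s)=\prod_{k=0}^a\frac{\Gamma(1+c_k+s)}{\Gamma(1+c_k)}
\prod_{i=1}^a\frac{\Gamma(1+d_i)}{\Gamma(1+d_i+s)}\qquad(s>-1).
\end{equation}
Both sides equal one at $s=0$ and obey (\ref{rec}), so their ratio has
period one. For $0<u<1$, log-convexity places $m(n+u)/m(n)$ between
$[n/\phi(n)]^u$ and $[(n+1)/\phi(n+1)]^u$, so it is asymptotic to $n^u$
as $n\to\infty$. By Stirling's formula the right side has the same
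property. The periodic ratio is therefore identically one.

We now show that the discrete cascade has the same limit \cite{NoteHM}.
Put $L=t^{-1/\alpha}$ and consider the regime
\begin{equation}\label{regime}
t\to0,\qquad t\lambda_{\rm in}^\alpha\to\infty.
\end{equation}
We prove that, for every fixed $u>0$,
\begin{equation}\label{conv}
Y_{ut}/L\ \longrightarrow\ u^{-1/\alpha}X_*\qquad\text{in law}.
\end{equation}
It is enough to treat $u=1$, since $t$ may be replaced by $ut$.

Suppose first that $Y$ starts from a level with
$\lambda_n/L\to y\in(0,\infty)$. For continuous $f$,
\begin{equation}
L^{-\alpha}\!\!\sum_{0\leq\lambda_m<\lambda_n}\!\!w_{nm}f(\lambda_m/L)
\ \longrightarrow\ \frac1B\int_0^y(y-z)^a\sqrt z\,f(z)\,dz
\end{equation}
in probability, because the mean converges by (\ref{weyl}) and the
variance is $O(L^{-3/2})$. The rescaled holding time and destination
thus converge jointly in law to those of $X$. By induction, so do those
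of any fixed number of steps. The process $X$ makes finitely many jumps
in a finite time, as its rate decreases, and it almost surely makes
none at a prescribed time. Hence $Y_{vt}/L$ converges in law to $X_v$
started at $y$. The argument applies along any convergent sequence of
rescaled starting points and times, so the convergence is uniform on
compact sets of $y>0$ and $v>0$.

Now return to (\ref{regime}). Fix $R\geq4$ and let $\sigma$ be the first
time at which $Y\leq RL$. For small $t$, Eq.~(\ref{occ}) gives
$\langle\sigma\rangle\leq CR^{-\alpha}t$. By Markov's inequality and
(\ref{under}), the conditions
\begin{equation}
\sigma\leq t/R,\qquad \sqrt R\leq Y_\sigma/L\leq R
\end{equation}
hold except with probability $CR^{-3/4}$. The rows of strengths at and
below $Y_\sigma$ are still unused. Up to that error, the law of $Y_t/L$
is therefore asymptotically a mixture of the laws of $X_v$ started at
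$y$, with $1-1/R\leq v\leq1$ and $\sqrt R\leq y\leq R$. By scaling, each
of these is the law of $v^{-1/\alpha}X_1$ started at $yv^{1/\alpha}$.
They tend uniformly to the law of $X_*$ as $R\to\infty$, which proves
(\ref{conv}).

{\it The probability of crossing extremality}. --- If $N_-=0$ then
$p=0$, so let $N_-\geq1$. Note that $tL^a=L^{-3/2}=t^\gamma$. For
$t\leq1$ we use $p\leq\langle H\rangle$, split the integral in
(\ref{kill}) at $Y=\max(L,\Lambda)$, and apply (\ref{occ}) to the upper
part. This gives
\begin{equation}\label{bound}
p(t)\leq CN_-\big(1+|\lambda_1|^a+\Lambda^a\big)\,t^\gamma
\end{equation}
for every initial energy. For $t>1$ the bound is trivial.

To obtain the exact coefficient, let $H_R\leq H$ be defined by replacing
$(Y_s+|\lambda_m|)^a$ in (\ref{kill}) with $\min(Y_s,RL)^a$. Then
\begin{equation}\label{sand}
\langle H_R\rangle-\tfrac12\langle H_R^2\rangle\leq p(t)\leq
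\langle H_R\rangle+\langle H-H_R\rangle.
\end{equation}
We estimate the three averages at fixed $R$ in the regime
(\ref{regime}). Minkowski's inequality, applied at fixed $Y$, gives
$\langle H_R^2\rangle\leq CN_-^2R^{2a}t^{2\gamma}=o(t^\gamma)$. In
$\langle H-H_R\rangle$, the times with $Y_s\leq RL$ contribute
$O(tL^{a-1})=o(t^\gamma)$, and by (\ref{occ}) the other times contribute
at most $CN_-R^{-3/2}t^\gamma$. Finally, (\ref{conv}) and bounded
convergence give
\begin{equation}
\frac{\langle H_R\rangle}{t^\gamma}\ \longrightarrow\
\frac{\pi N_-}{B}\int_0^1
\big\langle\min(u^{-1/\alpha}X_*,R)^a\big\rangle\,du.
\end{equation}
As $R\to\infty$, the integral increases to
$\langle X_*^a\rangle/\gamma$. Combining (\ref{star}), (\ref{mellin})
and (\ref{sand}), we find in the regime (\ref{regime}) the crossing law
\begin{equation}\label{law}
p(t)=\big[K_aN_-+o(1)\big]\,t^\gamma,
\end{equation}
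with
\begin{equation}\label{K}
K_a=\frac{2\pi}{3B\mu}
\prod_{k=0}^a\frac{\Gamma(1+c_k-\gamma)}{\Gamma(1+c_k)}
\prod_{i=1}^a\frac{\Gamma(1+d_i)}{\Gamma(1+d_i-\gamma)}.
\end{equation}

For single photons, $B=32/315$ and $\mu=496/315$, and (\ref{roots})
gives $d_i=\frac43,\ \frac23\pm\frac{i\sqrt{26}}9$. Hence
\begin{equation}
K_3=\frac{11025\pi}{1984}\,
\frac{\Gamma(\frac{11}9)\Gamma(\frac{13}9)\Gamma(\frac53)}
{\Gamma(\frac{14}9)\Gamma(\frac{16}9)}
\left|\frac{\Gamma\big(\frac53+\frac{i\sqrt{26}}9\big)}
{\Gamma\big(\frac43+\frac{i\sqrt{26}}9\big)}\right|^2\simeq17.15.
\end{equation}
For photon pairs, $K_7\simeq29.5$. The scalar case provides an
independent check \cite{Notecheck}.

The same estimates identify the quantum responsible for the crossing.
Jumps from above $RL$ account for a fraction $O(R^{-3/2})$ of
(\ref{law}), and jumps from below $L/R$ for a fraction $O(R^{-a})$. The
crossing is thus a single emission, of energy of order
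$\delta L\gg\delta$, that removes the whole excess mass. This is the
mechanism proposed in \cite{Hod1}.

We turn to late times. By (\ref{occ}), the first time $\sigma$ at which
$Y\leq\Lambda$ has a mean that is bounded independently of
$\lambda_{\rm in}$. Afterwards $Y$ stays among the finitely many levels
in $[0,\Lambda]$. The smallest of their rates into the negative levels
is a positive random number $r$, and $H\geq r(t-\sigma)$. It follows that
\begin{equation}\label{late}
\lim_{t\to\infty}p(t)=1\qquad\text{whenever }N_-\geq1,
\end{equation}
uniformly in the initial energy.

It remains to average over the spectrum. Let the $-\lambda_n$ be the
points of the Airy$_\beta$ process, with $\beta=1$ if time reversal acts
within the sector and $\beta=2$ otherwise. We assume that no further
symmetry splits the sector. Let $-z_n$ be the zeros of the Airy
function, so that $z_n\sim(3\pi n/2)^{2/3}$. Corwin and Ghosal \cite{CG}
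proved that, for each $0<\epsilon<1$, there is a random $D_\epsilon\geq0$
with a stretched-exponential tail such that
\begin{equation}
|\lambda_n-z_n|\leq\epsilon z_n+D_\epsilon\qquad\text{for all }n.
\end{equation}
Thus (\ref{weyl}) holds almost surely. Taking $\epsilon=1/10$, we may
choose $\Lambda\leq C(1+D_\epsilon)$, and we have
$N_-\leq C(1+D_\epsilon)^{3/2}$ and $-\lambda_1\leq D_\epsilon$. The
prefactor in (\ref{bound}) therefore has a finite mean. Dominated
convergence applies to (\ref{law}) and (\ref{late}), and the ensemble
average $P(t)$ of $p(t)$ satisfies
\begin{equation}\label{ens}
\begin{aligned}
P(t)&\leq C't^\gamma&&\text{for all $t$ and $\lambda_{\rm in}$},\\
P(t)&=\big[K_a\bar N_\beta+o(1)\big]\,t^\gamma
&&\text{in the regime (\ref{regime})},\\
P(t)&\to1-F_\beta(0)&&\text{as }t\to\infty.
\end{aligned}
\end{equation}
Here $C'$ is a constant, $\bar N_\beta$ is the mean of $N_-$, and
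$F_\beta$ is the Tracy-Widom distribution function \cite{TrW}, with
$F_2(0)\simeq0.9694$ and $F_1(0)\simeq0.8319$.

The mean level density at $\lambda=-x$ is
${\rm Ai}'(x)^2-x{\rm Ai}(x)^2$ for $\beta=2$. For $\beta=1$ it has the
additional term $\frac12{\rm Ai}(x)[1-\int_x^\infty{\rm Ai}]$
\cite{For}. Integrating over $x>0$ gives
\begin{equation}
\bar N_2=\frac{1}{6\sqrt3\,\pi},\qquad \bar N_1=\bar N_2+\frac5{36}.
\end{equation}

The hypotheses are unchanged by a shift of the spectrum, so we also
obtain the depth of the violation. For any fixed $x\geq0$, the
probability that $M<M_0-x\delta$ obeys (\ref{ens}) with $F_\beta(0)$
replaced by $F_\beta(x)$ and $\bar N_\beta$ by the mean number of levels
below $-x$. For $\beta=2$ this number is
\begin{equation}
\tfrac13\big[2x^2{\rm Ai}(x)^2-2x{\rm Ai}'(x)^2
-{\rm Ai}(x){\rm Ai}'(x)\big]>0.
\end{equation}
Lowering the threshold by any fixed number of level spacings therefore
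does not restore the bound.

{\it Summary}. --- The fixed-background calculation allows Hawking
radiation to cross the extremal mass, and the Schwarzian calculation
gives this event probability zero. We have shown that, for the cascade
(\ref{rates}) on an Airy spectrum, the probability is positive, and we
have determined it at early and at late times. Restoring units with
(\ref{scales}), the result for the unitary class is
\begin{equation}\label{final}
P(t)\simeq
\begin{cases}
0.525\,e^{-S}\,(t/t_b)^{1/3},& j=1/2,\\
0.90\,e^{-S}\,(t/t_b)^{3/17},& j=0,
\end{cases}
\qquad t_b\ll t\ll t_b\,e^{S/\gamma}.
\end{equation}
At later times $P$ tends to $3.06\%$, or to $16.8\%$ in the orthogonal
class. The mass falls short of $M_0$ by an amount of order
$Q^{-3}e^{-2S/3}$, which is exponentially smaller than the deficit
$Q^{-3}$ of the semiclassical estimate.

The scope of this conclusion is limited in three ways. First, inputs (2)
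and (3) and the Airy edge are the standard random-matrix description of
the throat, and we have not derived them from four-dimensional gravity.
Equations (\ref{bound}), (\ref{law}) and (\ref{late}) do not use the
Airy edge. They show that, for any spectrum obeying (\ref{weyl}), the
mass bound survives evaporation if and only if $N_-=0$, as it does in
completions with a hard wall at the edge \cite{Joh2}. Second, so small
a deficit is a property of the spectrum, and we do not claim that it
exposes a classical singularity. Third, we have held the charge fixed.
In our universe, positron emission ends each such epoch after a time
whose logarithm is only linear in $Q$ \cite{BIPU}. At that time
(\ref{final}) is still $e^{-\pi Q^2+O(Q)}$ and the individual levels
cannot be resolved, so the violation would be unobservable.

\begin{thebibliography}{99}
\bibitem{Notecertain} Taken literally, the spectrum of \cite{Hod1} makes
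the crossing certain. With $y^2=Q^3(M-Q)/8$, each emission sends $y^2$
to $y^2-\nu y$, where $\nu>0$ is drawn independently from a fixed
distribution. Either $\nu>y$ and the hole crosses, or $y$ falls by at
least $\nu/2$. The crossing thus occurs almost surely after finitely
many emissions.
\bibitem{Notecheck} For $a=1$ one has $d_1=8/5$ and
$K_1=\frac{3\pi}2\Gamma(\frac25)$. Multiplying the occupation per level
$K_1t^{3/5}$ by the smooth density $\sqrt\lambda/\pi$ gives
$\frac32\Gamma(\frac25)\sqrt\lambda\,t^{3/5}$. This is the $\lambda\to0$
limit of the continuum attractor, Eq.~(30) of \cite{Big}.
\end{thebibliography}

\end{document}
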